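\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\ird}{\int_{\RD}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[A second self-dual coupling]{A second self-dual coupling for the Chern-Simons-Schr\"odinger equation: standing waves with prescribed vortices}
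\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubic Chern-Simons-Schr\"odinger system in the plane has been known since 1990 to reduce to first order equations at one value of the coupling constant. We show that a different first order reduction takes place at exactly twice that value. For this coupling and every positive frequency, we construct finite energy standing waves with any prescribed finite set of vortices of positive degree. They decay exponentially, their flux is a half-integer, and those with $m$ vortices depend on $2m+2$ real parameters. We also find the radial ones by quadrature and prove a sharp inequality, which gives the best constant in the self-magnetic Gagliardo-Nirenberg inequality at flux $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the stationary Chern-Simons-Schr\"odinger system
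\begin{equation}\label{css}
\begin{cases}
-D^2\psi+V\psi=\lambda|\psi|^2\psi,\\
\curl A=|\psi|^2,\\
\nabla V=-2\Im(\bar\psi D\psi)^\perp
\end{cases}
\qquad\hbox{in }\RD,
\end{equation}
where $\psi:\RD\to\C$, $A:\RD\to\RD$, $V:\RD\to\R$, $D=\nabla-iA$, $x^\perp=(-x_2,x_1)$ and $\lambda>0$. By a \emph{standing wave of frequency $\omega$} we mean a smooth solution such that
\[
\psi\in H^1(\RD)\setminus\{0\},\qquad A=A[\psi]:=\frac1{2\pi}\frac{x^\perp}{|x|^2}*|\psi|^2,\qquad \lim_{|x|\to\infty}V(x)=\omega .
\]
Then $e^{i\omega t}\psi$ solves the evolution equation of Jackiw \& Pi \cite{JP1,JP2} in the Coulomb gauge, with electric potential $V-\omega$. We call $\int|\psi|^2$ the \emph{mass} and $\frac1{2\pi}\int|\psi|^2$ the \emph{flux}. The zeros of $\psi$ are its \emph{vortices}.

If $\psi$ is real and radial and we set $q=\lambda^{-2}$, $u=\sqrt\lambda\,\psi$, the system becomes
\begin{equation}\label{radial}
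-\Delta u+2qu\int_{|x|}^\infty\frac{u^2(s)}{s}h_u(s)\,ds+qu\frac{h_u^2(|x|)}{|x|^2}=g(u),\qquad h_u(s)=\int_0^s\tau u^2(\tau)\,d\tau,
\end{equation}
with $g(u)=u^3-\omega u$. Cunha, d'Avenia, Pomponio \& Siciliano \cite{CDPS} proved, for every $g$ of Berestycki-Lions type, that \eqref{radial} has $n$ solutions as soon as $q$ is smaller than some $q_n$. Two questions lie behind this result. How large is the set of standing waves when the coupling is \emph{fixed}? And what is lost by imposing radial symmetry?

For the cubic system, multi-vortex solutions are known at the self-dual coupling $\lambda=2$. There the first order equation $(D_1+iD_2)\psi=0$ reduces \eqref{css} to the Liouville equation \cite{JP1,ALN}, and the solutions are static. For $\lambda>2$, where waves of positive frequency live, all the standing waves we know of have radial density. Our main result shows that the picture is very different at $\lambda=4$, that is at $q=1/16$. We identify $x\in\RD$ with $z=x_1+ix_2$.

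\begin{theorem}\label{Main}
Let $\lambda=4$, $\omega>0$, $m\ge0$, and let $z_0,p_1,\dots,p_m$ be arbitrary points of the plane, not necessarily distinct. Then \eqref{css} has a standing wave of frequency $\omega$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\psi=e^{f}\prod_{j=1}^m(z-p_j)$, with $f$ continuous.
\item $\int|\psi|^2=(2m+1)\pi$, and $|\psi|+|\nabla\psi|=O(e^{-\mu|x|})$ for every $\mu<\sqrt\omega$.
\item $V\ge|\psi|^2$. Equality holds at $z_0$, and at no more than $2m+1$ points.
\item Unless $z_0=p_1=\dots=p_m$, the function $|\psi|$ is not radial about any point.
\end{enumerate}
\end{theorem}

By (i) and (iii), one wave corresponds to at most $2m+1$ choices of the data. Hence, at fixed coupling and frequency, the waves with $m$ vortices depend on at least $2m+2$ real parameters. For each $m\ge1$ there is a continuum of them which are not related by symmetries.

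The theorem rests on a second self-dual structure. Let $D_\pm=D_1\pm iD_2$, and introduce an auxiliary field $\chi$ \emph{of charge two}, which means that $D\chi=(\nabla-2iA)\chi$. We consider
\begin{equation}\label{first}
D_+\psi+\chi\bar\psi=0,\qquad D_+\chi=0,\qquad D_-\chi=2\psi^2 .
\end{equation}
This system looks overdetermined, but its compatibility condition is exactly the Gauss law $\curl A=|\psi|^2$. Its solutions solve \eqref{css} with $\lambda=4$ and $V=|\chi|^2+|\psi|^2$.

The radial solutions can be written down. Given $m\ge0$, let $n=2m+1$ and, for $0<\kappa<n$,
\begin{equation}\label{explicit}
y=\frac12\Big(n-\kappa+\log\frac n\kappa\Big),\qquad
\phi=\exp\Big(-\int_0^\kappa\frac{ds}{2y(s)}\Big),\qquad r=\frac y\phi,\qquad
\psi_m(re^{i\theta})=\phi\sqrt{\frac\kappa y}\;e^{im\theta}.
\end{equation}
In particular, $2\psi_0$ will be a positive solution of \eqref{radial} with $q=1/16$ and $g(u)=u^3-u$. Below, dilation means $\psi\mapsto\mu\psi(\mu\,\cdot)$, and zeros are counted with their winding number.

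\begin{theorem}\label{Structure}
Let $\psi\in H^1(\RD)\setminus\{0\}$, $A=A[\psi]$ and $\chi\in H^1_\loc(\RD)$ satisfy \eqref{first}. Then $(\psi,A,|\chi|^2+|\psi|^2)$ is a standing wave for $\lambda=4$, with positive frequency. The function $\psi$ has a finite number $m$ of zeros, all of positive degree, $\chi$ has $2m+1$ zeros, and
\begin{equation}\label{quant}
\ird|\psi|^2=(2m+1)\pi,\qquad \ird|D\psi|^2=2\ird|\psi|^4 .
\end{equation}
Each $\psi_m$ is such a solution, with frequency $1$. If $|\psi|$ is radial about a point, or if the zeros of $\chi$ coincide, then $\psi=\psi_m$ up to translation, dilation and a constant phase.
\end{theorem}

As at $\lambda=2$, the first order equations come with a sharp energy bound. For $n=2m+1$ and $\zeta=e^{2\pi i/n}$, let
\[
X_m=\{\psi\in H^1(\RD):\psi(\zeta z)=\zeta^m\psi(z)\}.
\]
Note that $X_0=H^1(\RD)$, with no symmetry imposed.

\begin{theorem}\label{Sharp}
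If $\psi\in X_m\setminus\{0\}$, $A=A[\psi]$ and $\int|\psi|^2\le n\pi$, then
\begin{equation}\label{ineq}
\ird|D\psi|^2\ge2\ird|\psi|^4 .
\end{equation}
Equality holds if and only if $\psi$ solves \eqref{first} for some $\chi$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For $m=0$, the optimizers are the translates, dilates and phase rotations of $\psi_0$.
\item For $m\ge1$ and every $c\in\C$, there is an optimizer $\psi^c$ of frequency $1$ whose field $\chi$ vanishes exactly at the roots of $z^n-c$. We have $|\psi^0|=|\psi_m|$, while
\[
|\psi^c|^2-\sum_{a^n=c}|\psi_0(\cdot-a)|^2\to0\quad\hbox{in }L^1(\RD)\quad\hbox{as }|c|\to\infty .
\]
\end{enumerate}
\end{theorem}

Thus a vortex ring of degree $m$ has the same mass and energy as a family of polygonal waves, which eventually split into $2m+1$ ground states of flux $1/2$.

Let us describe the proof of Theorem \ref{Main}. Away from its zeros, $\phi=|\chi|$ solves the scalar equation
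\begin{equation}\label{phi}
-\Delta\log\phi=2|\nabla\phi|,\qquad\hbox{and}\qquad|\psi|^2=|\nabla\phi| .
\end{equation}
For the Ginzburg-Landau vortices of Taubes \cite{Ta}, one prescribes the zeros of the unknown of the scalar equation. That is not enough here. The field $\psi$ is a square root of $D_-\chi/2$, so it is single valued only if all the \emph{critical points} of $\phi$ have even order. We therefore prescribe the critical points and treat the zeros as unknowns. On a disc, a degree argument deforms this problem into a classical one of Heins \cite{He} on the critical points of Blaschke products. Compactness comes from counting: a solution with $n$ zeros has exactly $n-1$ critical points, so no zero can escape while the critical points stay fixed.

The completion of squares in Theorem \ref{Sharp} is modelled on that of Bogomolny \cite{Bo} and Jackiw \& Pi. Taken alone, the first equation in \eqref{first} is the zero mode equation of Jackiw \& Rossi \cite{JR}. We have not found the system \eqref{first} or equation \eqref{phi} in the literature.

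We now place these results among earlier ones. Byeon, Huh \& Seok \cite{BHS} began the variational study of \eqref{radial}. In the cubic case they found no solution for $\lambda<2$, the explicit ones for $\lambda=2$, and a positive solution for $\lambda>2$. Huh \cite{Huh} obtained infinitely many radial solutions for powers above five, and Pomponio \& Ruiz \cite{PR} described the role of the frequency for subcubic powers. Solutions $u(r)e^{im\theta}$ with one vortex point are treated in \cite{BHS2,JPR}. The multi-peak solutions of \cite{DLY,HWY} need an external potential and a semiclassical limit.

Ataei, Lundholm \& Nguyen \cite{ALN} studied, without symmetry, the constant
\[
\gamma_*(\beta)=\inf\Big\{2\pi\beta\,\frac{\int|D\psi|^2}{\int|\psi|^4}:\ \psi\in H^1(\RD),\ \int|\psi|^2=2\pi\beta\Big\},
\]
which governs the stability of an attractive anyon gas; see also \cite{AEG}. They proved that $\gamma_*(\beta)=2\pi\beta$ for $\beta\ge2$ and classified the optimizers in that range. For $0<\beta<2$ they obtained upper and lower bounds. Theorem \ref{Sharp} gives the exact value
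\[
\gamma_*(1/2)=2\pi .
\]
Finally, Liu \& Smith \cite{LS} proved scattering for $m$-equivariant data whose mass is below the least mass of an $m$-equivariant standing wave, and the threshold dynamics is studied in \cite{LL,Do}. Since standing waves have zero energy $\int|D\psi|^2-\frac\lambda2\int|\psi|^4$, our results identify this least mass as $(2m+1)\pi$ when $\lambda=4$. In the notation of \cite{LL}, $c_{m,2}=2\pi(2m+1)$.

\begin{remark}
The solutions of the two first order systems compare as follows.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
coupling & scalar equation & frequency & flux & decay\\
\hline
$\lambda=2$ & $-\Delta\log|\psi|^2=2|\psi|^2$ & $\omega=0$ & $2,4,6,\dots$ & algebraic\\
\hline
$\lambda=4$ & $-\Delta\log|\chi|=2\big|\nabla|\chi|\big|$ & any $\omega>0$ & $1/2,\,3/2,\,5/2,\dots$ & exponential\\
\hline
\end{tabular}
\end{center}
\end{remark}

Section \ref{se:deduction} leads from \eqref{first} to \eqref{css} and to the scalar equation. Theorem \ref{Main} is proved in Section \ref{se:main}, and the other two theorems in Section \ref{se:sharp}. The letter $C$ stands for constants whose value is irrelevant, $B_R$ is the disc of radius $R$ about the origin, and $\rho=|\psi|^2$.

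\section{Deduction of the equations}\label{se:deduction}

For the derivation of \eqref{css} from the Chern-Simons Lagrangian we refer to \cite{JP2} and \cite[Section 2]{CDPS}; we have only normalized the constants and fixed an orientation.

Let $\partial_\pm=\partial_1\pm i\partial_2$. On a field of charge $k$ we set $D=\nabla-ikA$. The fields $\psi$, $\bar\psi$ and $\chi$ have charges $1$, $-1$ and $2$. Charges add under products, the Leibniz rule holds, and $D_\pm\bar\psi=\overline{D_\mp\psi}$. If $\curl A=\rho$, then $[D_1,D_2]=-ik\rho$, and so
\begin{equation}\label{comm}
D_\mp D_\pm=D^2\pm k\rho .
\end{equation}

\begin{proposition}\label{second}
Let $(\psi,\chi,A)$ be a smooth solution of \eqref{first} with $\curl A=\rho$. Then \eqref{css} holds with $\lambda=4$ and $V=|\chi|^2+\rho$. Moreover,
\begin{equation}\label{lapchi}
\Delta|\chi|^2=4\rho^2-4\rho|\chi|^2 .
\end{equation}
\end{proposition}

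\begin{proof}
By \eqref{comm} and \eqref{first},
\[
(D^2+\rho)\psi=-D_-(\chi\bar\psi)=-(D_-\chi)\bar\psi-\chi\,\overline{D_+\psi}=(|\chi|^2-2\rho)\psi .
\]
This is $-D^2\psi+V\psi=4\rho\psi$. Next, with $J=\Im(\bar\psi D\psi)$,
\[
\partial_+|\chi|^2=\bar\chi D_+\chi+\chi\,\overline{D_-\chi}=2\chi\bar\psi^2=-2\bar\psi D_+\psi=-\partial_+\rho-2i(J_1+iJ_2),
\]
which says that $\nabla V=-2J^\perp$. Applying $\partial_-$ to $\partial_+|\chi|^2=2\chi\bar\psi^2$ gives \eqref{lapchi}.
\end{proof}

System \eqref{first} is invariant under $(\psi,\chi)\mapsto(e^{i\alpha}\psi,e^{2i\alpha}\chi)$. It is also invariant when $\psi$, $\chi$ and $A$ are dilated together, and this multiplies the frequency by $\mu^2$. So it suffices to deal with $\omega=1$.

To a holomorphic function $h$ and a real function $v\in W^{2,6}_\loc\subset C^1$ we always associate
\begin{equation}\label{defs}
\phi=|h|e^v,\qquad\sigma=h'+h\,\partial_-v .
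\end{equation}
If $h\not\equiv0$, then $\partial_-\log\phi=\sigma/h$ away from the zeros of $h$. Hence, almost everywhere,
\begin{equation}\label{ids}
|\nabla\phi|=e^v|\sigma|,\qquad\partial_+\sigma=h\,\Delta v .
\end{equation}
For $\tau\in[0,1]$ we consider the equation
\begin{equation}\label{S}
-\Delta v=2\tau e^v|h'+h\,\partial_-v|.\tag{$S_\tau$}
\end{equation}
Equation $(S_1)$ is the precise form of \eqref{phi}. If $F$ is holomorphic, the substitution
\begin{equation}\label{gauge}
(h,v)\mapsto(he^{-F},v+\Re F)
\end{equation}
preserves \eqref{S} and $\phi$, and multiplies $\sigma$ by $e^{-F}$.

\begin{lemma}\label{reduction}
Let $v\in W^{2,6}_\loc(\RD)$ be real, let $h,\eta\in H^1_\loc(\RD)$, and set
\begin{equation}\label{ansatz}
A=-\tfrac12(\nabla v)^\perp,\qquad\chi=he^v,\qquad\psi=\eta e^{v/2}.
\end{equation}
Then \eqref{first} and $\curl A=\rho$ hold if and only if $h$ is entire, $v$ solves $(S_1)$ and $\eta^2=\sigma$. In that case all the fields are smooth, $|\chi|=\phi$ and $\rho=|\nabla\phi|$.
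\end{lemma}

\begin{proof}
On fields of charge $k$ we have $D_\pm=\partial_\pm\mp\frac k2\partial_\pm v$. Hence $D_+\chi=0$ means that $h$ is entire. In that case $D_-\chi=2e^v\sigma$, and the remaining equations are
\begin{equation}\label{eta}
\eta^2=\sigma,\qquad-\Delta v=2e^v|\eta|^2,\qquad\partial_+\eta=-he^v\bar\eta .
\end{equation}
The first two imply the third. Indeed, $2\eta\,\partial_+\eta=h\Delta v=-2he^v\eta\bar\eta$ by \eqref{ids}, and $\nabla\eta=0$ a.e.\ on $\{\eta=0\}$. Smoothness follows by iterating the $L^p$ estimates for $\Delta$ and $\partial_+$ in the last two equations of \eqref{eta}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{se:main}

\subsection{Preliminaries}

In this subsection $\Omega$ is a disc or the whole plane, $h$ is holomorphic in $\Omega$ with zero set $Z$, and $v\in W^{2,6}_\loc(\Omega)$. When $\Omega=\C$, ``at $\partial\Omega$'' means ``at infinity''. We use the maximum principles and the $L^p$ estimates of \cite[Chapter 9]{GT} for operators $\Delta+\mathbf b\cdot\nabla$ with $\mathbf b$ bounded and measurable.

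\begin{lemma}\label{count}
Suppose that $-\Delta v=a|\sigma|$ with $a\in L^\infty_\loc(\Omega)$, and that $\phi$ is not constant.
\begin{enumerate}[label=(\roman*)]
\item On every disc $B\Subset\Omega$ we have $\sigma=He^s$, with $H\not\equiv0$ holomorphic and $s\in W^{1,6}(B)$. In particular, the zeros of $\sigma$ are isolated and have positive winding number.
\item $\phi$ has no local maximum, and no local minimum outside $Z$.
\item If $\phi\to1$ at $\partial\Omega$, then $\phi<1$, $h$ has a finite number $n\ge1$ of zeros, and $\sigma$ has exactly $n-1$ zeros. Moreover,
\begin{equation}\label{distance}
2\,(1-\phi(x))\dist(x,Z)\le\int_\Omega|\nabla\phi|\qquad\hbox{for all }x\in\Omega .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the similarity principle of Bers and Vekua \cite{Ve}. By \eqref{ids}, $|\partial_+\sigma|\le|ah||\sigma|$. So $\partial_+\sigma=k\sigma$ with $k$ bounded on $B$. The Cauchy transform gives $s\in W^{1,6}(B)$ with $\partial_+s=k$, and $\sigma e^{-s}$ is holomorphic. If $\sigma$ vanished on an open set, it would then vanish in all of $\Omega$, and $\phi$ would be constant by \eqref{ids}.

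(ii) Outside $Z$, the function $t=\log\phi$ solves $\Delta t+a|h||\nabla t|=0$. This is a linear equation with locally bounded drift. By the strong maximum principle, $t$ would be constant near a local extremum, contradicting (i). The points of $Z$ are strict minima.

(iii) By (ii), $\phi<1$. For $\ell\in(0,1)$, each component of $U_\ell=\{\phi<\ell\}$ is relatively compact in $\Omega$. It contains a local minimum of $\phi$, hence a point of $Z$. So $Z$ is finite and not empty.

By (i), $\phi$ has only countably many critical values. Take a regular value $\ell$ so close to $1$ that $U_\ell$ contains a disc containing $Z$. Then $U_\ell$ is connected. It has no holes, since a hole would contain a local maximum. Thus $\partial U_\ell$ is a $C^1$ Jordan curve. On it $\sigma/h=|\nabla t|\,\bar\nu$, where $\nu$ is the outer normal viewed as a complex number. As $\bar\nu$ has winding number $-1$, the function $\sigma$ has $n-1$ zeros in $U_\ell$. Letting $\ell\to1$ gives the count in $\Omega$.

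Finally, let $\phi(x)<\ell<1$ and let $z_*\in Z$ belong to the component of $U_\ell$ containing $x$. Every line that crosses the segment $[x,z_*]$ orthogonally meets this component. From there, $\phi$ rises to $1$ in both directions along the line. By Fubini's theorem, $2(1-\ell)|x-z_*|\le\int_\Omega|\nabla\phi|$, and \eqref{distance} follows.
\end{proof}

Winding numbers are stable under uniform convergence. So the theorem of Hurwitz holds for the functions in (i): if $\sigma_j\to\sigma\not\equiv0$ locally uniformly, then a zero of $\sigma$ of order $k$ is the limit of exactly $k$ zeros of $\sigma_j$.

\begin{lemma}\label{compact}
Let $\Omega$ be a disc, $\tau_j\to\tau$, and $h_j\to h\not\equiv0$ locally uniformly. Suppose that $(h_j,v_j)$ solves $(S_{\tau_j})$, with $\phi_j\le1$ and $v_j\ge-C$. Then a subsequence of $(v_j)_j$ converges in $C^1_\loc(\Omega)$ to a solution $v\in W^{2,6}_\loc(\Omega)$ of \eqref{S}.
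\end{lemma}

\begin{proof}
Since $\phi_j\le1$, we have
\[
|\Delta v_j|\le2|\nabla v_j|+2|h_j'/h_j|,\qquad-C\le v_j\le-\log|h_j| .
\]
Locally, $h_j$ is a monic polynomial of fixed degree times a function bounded away from $0$ and $\infty$. Hence $h_j'/h_j$ and $\log|h_j|$ are bounded in $L^{3/2}_\loc$. Thus $\Delta v_j+\mathbf b_j\cdot\nabla v_j=f_j$, with $|\mathbf b_j|\le2$ and with $f_j$, $v_j$ bounded in $L^{3/2}_\loc$. By \cite[Theorem 9.11]{GT}, $(v_j)_j$ is bounded in $W^{2,3/2}_\loc\subset C^0\cap W^{1,6}_\loc$. The right hand side of $(S_{\tau_j})$ is then bounded in $L^6_\loc$. So $(v_j)_j$ is bounded in $W^{2,6}_\loc$, which embeds compactly in $C^1_\loc$.
\end{proof}

We call $(h,v)$ an \emph{entire solution of degree $n$} if $h$ is a monic polynomial of degree $n\ge1$, $v$ solves $(S_1)$ in $\C$, and $\phi\to1$ at infinity.

\begin{lemma}\label{decay}
An entire solution of degree $n$ satisfies $1-\phi+|\nabla\phi|=O(e^{-\mu|x|})$ for every $\mu<2$, and
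\[
\ird|\nabla\phi|=\pi n .
\]
\end{lemma}

\begin{proof}
Let $0<\mu<2$ and choose $L$ such that $2\phi\ge\mu$ outside $B_L$. There, $t=\log\phi<0$ and $\underline t=-Ce^{-\mu|x|}$ satisfy
\[
\Delta t+\mu|\nabla t|\le0\le\Delta\underline t+\mu|\nabla\underline t| .
\]
So $d=t-\underline t$ satisfies $\Delta d\le\mu|\nabla d|$. It tends to $0$ at infinity, and it is nonnegative on $\partial B_L$ if $C$ is large. Hence $d\ge0$. Interior estimates for $\Delta t+2\phi|\nabla t|=0$ give the bound on the gradient. Lastly, as $r\to\infty$,
\[
2\int_{B_r}|\nabla\phi|=-\int_{\partial B_r}\partial_\nu v=2\pi n-\int_{\partial B_r}\partial_\nu t\to2\pi n .\qedhere
\]
\end{proof}

\begin{lemma}\label{limit}
Let $\Omega_j$ be discs tending to $\C$, or $\Omega_j=\C$. Let $(h_j,v_j)$ solve $(S_1)$ in $\Omega_j$, with $\phi_j\to1$ at $\partial\Omega_j$ and $\int_{\Omega_j}|\nabla\phi_j|\le\pi n$. Suppose that $h_j$ has $n$ zeros, that $n'\ge1$ of them converge to the roots of a monic polynomial $h$ of degree $n'$, and that the others tend to infinity.

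Then there is an entire solution $(h,v)$ such that, along a subsequence, $|\nabla\phi_j|\to|\nabla\phi|$ locally uniformly. Each zero of $\sigma$ of order $k$ is the limit of exactly $k$ zeros of $\sigma_j$, and no other point is a limit of such zeros.
\end{lemma}

\begin{proof}
Fix a large $L$. For $j$ large, \eqref{gauge} allows us to assume that, on $B_{2L}$, $h_j$ is the monic polynomial formed with the convergent zeros. By \eqref{distance}, $\phi_j\ge1/2$ on $\partial B_L$. So $v_j\ge-C_L$ on $\partial B_L$, and also in $B_L$ because $v_j$ is superharmonic. By Lemma \ref{compact} and a diagonal argument, $v_j\to v$ in $C^1_\loc(\C)$, where $v$ solves $(S_1)$. Passing to the limit in \eqref{distance}, we get $0\le2(1-\phi)\dist(\cdot,Z)\le\pi n$. Thus $\phi\to1$ at infinity. The remaining claims follow from $\sigma_j\to\sigma$.
\end{proof}

\subsection{The degree scheme}

We shall use the following theorem of Heins \cite{He}; see also \cite{Za}. \emph{Any $n-1$ points of a disc, with repetitions allowed, are the critical points of a Blaschke product of degree $n$. This product is unique up to postcomposition with an automorphism of the unit disc.}

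\begin{proposition}\label{existence}
Let $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every $z_0\in\C$ and every monic polynomial $Q$ of degree $n-1$, there is an entire solution of degree $n$ such that $h(z_0)=0$ and $\sigma$ has the same zeros as $Q$, with the same orders.
\item For every $c\in\C$, there is an entire solution with $h=z^n-c$ and $v(e^{2\pi i/n}z)=v(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (i). Fix $R$ such that $B_R$ contains $z_0$ and the roots of $Q$. Let $\mathcal U$ be the set of monic polynomials of degree $n-1$ whose roots lie in $B_R$. Through the coefficients, $\mathcal U$ is a bounded open subset of $\C^{n-1}$. If $p\in\mathcal U$ has roots $z_1,\dots,z_{n-1}$, let
\[
b_p(z)=\prod_{k=0}^{n-1}\frac{R(z-z_k)}{R^2-\bar z_kz}.
\]
The map $p\mapsto b_p$ is continuous with values in $C^1(\overline B_R)$, and $|b_p|=1$ on $\partial B_R$. For $n=1$ the variable $p$ is simply absent from what follows.

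\smallskip
\noindent\textit{Step 1. An auxiliary problem.}
For $\tau\in[0,1]$, $w\in C(\overline B_R)$ and $p\in\mathcal U$, consider
\begin{equation}\label{aux}
-\Delta v=2\tau e^w|b_p'+b_p\,\partial_-v|\quad\hbox{in }B_R,\qquad v=0\quad\hbox{on }\partial B_R .
\end{equation}
Any solution in $W^{2,6}(B_R)$ satisfies a linear equation $\Delta v+\mathbf b\cdot\nabla v=f$, in which $\mathbf b$ and $f$ are bounded in terms of $\|w\|_\infty$ and $\|b_p\|_{C^1}$ only. By \cite[Theorems 9.1 and 9.13]{GT}, it is bounded a priori in $W^{2,6}(B_R)$, uniformly in $\tau$. The Leray-Schauder theorem \cite[Theorem 11.3]{GT}, applied in $C^1(\overline B_R)$, gives a solution. It is unique, because the difference $d$ of two solutions satisfies $|\Delta d|\le C|\nabla d|$.

Call this solution $T_\tau(w,p)$. It is nonnegative, and $T_0=0$. By the a priori bound and uniqueness, $T$ is continuous in $(\tau,w,p)$ with values in $C^1(\overline B_R)$. It is compact on sets where $w$ is bounded and $p$ stays in a compact subset of $\mathcal U$.

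Lemma \ref{count} applies to $h=b_p$ and $v=T_\tau(w,p)$. So $\phi<1$, and $\sigma$ has exactly $n-1$ zeros in $B_R$. Let $K_\tau(w,p)\in\mathcal U$ be the monic polynomial with these zeros. It is continuous in $(\tau,w,p)$ by the theorem of Hurwitz. We look for zeros of
\[
F_\tau(w,p)=\big(w-T_\tau(w,p),\ K_\tau(w,p)-Q\big).
\]

\smallskip
\noindent\textit{Step 2. The set $\Sigma=\{(\tau,w,p):F_\tau(w,p)=0\}$ is compact in $[0,1]\times C(\overline B_R)\times\mathcal U$.}
Let $(\tau_j,v_j,p_j)\in\Sigma$. Then $(b_{p_j},v_j)$ solves $(S_{\tau_j})$, $v_j\ge0$ and $\phi_j\le1$. We may assume that $\tau_j$ converges and that the roots of $p_j$ converge in $\overline B_R$. A factor of $b_{p_j}$ whose zero tends to $\partial B_R$ converges locally uniformly to a constant of modulus one. Hence $b_{p_j}\to b$ locally uniformly, where $b$ is a Blaschke product of degree $n'\le n$. Since $b(z_0)=0$, we have $n'\ge1$.

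By Lemma \ref{compact}, we may assume that $v_j\to v$ in $C^1_\loc(B_R)$. The limit satisfies $|b|\le|b|e^v\le1$, so $\phi\to1$ at $\partial B_R$. By Lemma \ref{count}, $\sigma$ has $n'-1$ zeros. On the other hand, each $\sigma_j$ has the $n-1$ zeros of $Q$, and these persist in the limit. Therefore $n'=n$, and $p_j$ converges in $\mathcal U$.

Now $0\le v_j\le-\log|b_{p_j}|$ bounds $v_j$ near $\partial B_R$, so $(v_j)_j$ is bounded in $C(\overline B_R)$. As $v_j=T_{\tau_j}(v_j,p_j)$, the compactness and continuity in Step 1 give a subsequence converging to a point of $\Sigma$.

\smallskip
\noindent\textit{Step 3. The solution on $B_R$.}
Choose $M>0$ and an open set $\mathcal U'\Subset\mathcal U$ such that $\Sigma\subset[0,1]\times\mathcal O$, where $\mathcal O=\{\|w\|_\infty<M\}\times\mathcal U'$. On $\overline{\mathcal O}$, the maps $F_\tau$ form a homotopy of compact perturbations of the identity, with no zeros on $\partial\mathcal O$.

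For $\tau=0$ we have $F_0(w,p)=(w,K_0(p)-Q)$, where the roots of $K_0(p)$ are the critical points of $b_p$. The condition $b_p(z_0)=0$ reduces the freedom in the theorem of Heins to a rotation, which does not move the zeros. Thus $K_0:\mathcal U\to\mathcal U$ is a continuous bijection. An injective continuous map has Brouwer degree $\pm1$ at every point of its image, and so
\[
\deg(F_1,\mathcal O,0)=\deg(F_0,\mathcal O,0)=\deg(K_0,\mathcal U',Q)=\pm1 .
\]
We obtain a solution $(b_R,v_R)$ of $(S_1)$ in $B_R$ such that $b_R(z_0)=0$, $\phi_R=1$ on $\partial B_R$, and $\sigma_R$ has the zeros of $Q$. Since $\phi_R<1$ inside, $\partial_\nu\log\phi_R\ge0$ on $\partial B_R$. Hence
\[
2\int_{B_R}|\nabla\phi_R|=-\int_{\partial B_R}\partial_\nu v_R=2\pi n-\int_{\partial B_R}\partial_\nu\log\phi_R\le2\pi n .
\]

\smallskip
\noindent\textit{Step 4. The limit $R\to\infty$.}
Along a sequence $R\to\infty$, some $n'$ zeros of $b_R$ converge, $z_0$ among them, and the others tend to infinity. Lemma \ref{limit} gives an entire solution of degree $n'$ for which $\sigma$ has exactly the zeros of $Q$. By Lemma \ref{count}, $n'-1=n-1$. This proves (i).

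\smallskip
For (ii), we fix $b=R^n(z^n-c)/(R^{2n}-\bar cz^n)$ with $R^n>|c|$, and drop the second component of $F_\tau$. We work in the subspace of $C(\overline B_R)$ of functions invariant under the rotation by $2\pi/n$. The solution operator of \eqref{aux} preserves this subspace, by uniqueness. Its fixed points are bounded uniformly in $\tau$, as in Step 2, and $T_0=0$. So $I-T_1$ has degree $1$ on a large ball. We conclude as in Steps 3 and 4, where now no zero moves.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}

By dilation we may take $\omega=1$. Let $P=\prod_{j=1}^m(z-p_j)$ and $n=2m+1$, and let $(h,v)$ be given by Proposition \ref{existence}(i) with $Q=P^2$. By Lemma \ref{count}(i), $\sigma/P^2$ extends to a nowhere vanishing function in $W^{1,6}_\loc(\C)$. The plane is simply connected, so $\sigma=P^2e^{2s}$ with $s\in W^{1,6}_\loc(\C)$.

Let $\eta=Pe^s$ and define $A$, $\chi$, $\psi$ by \eqref{ansatz}. By Lemma \ref{reduction} and Proposition \ref{second}, we get a smooth solution of \eqref{css} with $\lambda=4$ and
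\[
\psi=Pe^{s+v/2},\qquad\rho=|\nabla\phi|,\qquad V=\phi^2+\rho .
\]
This gives (i) and (iii) of Theorem \ref{Main}.

Lemma \ref{decay} gives the value of the mass, the decay of $|\psi|$, and $V\to1$. It also shows that $\nabla v=\nabla\log\phi-\nabla\log|h|$ tends to $0$ at infinity. Thus $A-A[\psi]$ has zero curl and divergence and vanishes at infinity, so $A=A[\psi]$. The coefficients in the first equation of \eqref{css} are bounded, and interior estimates give the decay of $\nabla\psi$. Hence we have a standing wave, and (ii) holds.

For (iv), suppose that $\rho$ is radial about some point, which we take as the origin. Since $A=A[\psi]$, the function $v$ is radial, and so is $|\sigma|=\rho e^{-v}$. On the circle $|z|=r$ we have
\[
z\sigma=zh'+\alpha h,\qquad\alpha=rv'(r).
\]
A polynomial of constant modulus on a circle about the origin is a monomial. As $r$ goes from $0$ to $\infty$, $\alpha$ goes from $0$ to $-n$, so we can choose $r$ with $\alpha\notin\mathbb Z$. Writing $h=\sum a_lz^l$, we find that $\sum(l+\alpha)a_lz^l$ is a monomial, and hence $h=z^n$. Then $z_0=0$. Moreover $\sigma=(n+rv')z^{n-1}$ has a zero of order $n-1$ at the origin, so $p_1=\dots=p_m=0$. \qed

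\section{Proof of Theorems \ref{Structure} and \ref{Sharp}}\label{se:sharp}

\subsection{The radial solutions}

\begin{lemma}\label{unique}
For every $n\ge1$ there is exactly one entire solution with $h=z^n$. Its function $\phi$ is the one in \eqref{explicit}, and $\sigma=\kappa z^{n-1}$.
\end{lemma}

\begin{proof}
We write $\phi_*$ for the function in \eqref{explicit}. We have
\[
\frac{d\log\phi_*}{d\kappa}=-\frac1{2y},\qquad\frac{d\log r}{d\kappa}=-\frac{1+1/\kappa}{2y}+\frac1{2y}=-\frac1{2y\kappa}.
\]
As $\kappa$ decreases from $n$ to $0$, $r$ increases from $0$ to $\infty$ and $\phi_*$ increases from $0$ to $1$. With $r$ as the variable,
\[
\frac{r\phi_*'}{\phi_*}=\kappa,\qquad\kappa'=-\frac{2y\kappa}r=-2r\phi_*' .
\]
Hence $\Delta\log\phi_*=\kappa'/r=-2\phi_*'$ for $r>0$. Let $v_*=\log\phi_*-n\log r$. Since $0<n-\kappa\le2y\le2r$, the derivative $v_*'=(\kappa-n)/r$ is bounded. So $v_*$ is Lipschitz, and $\phi_*'=\kappa r^{n-1}e^{v_*}$ is bounded near $0$. The singularity at the origin is therefore removable, and $(z^n,v_*)$ is an entire solution with $\sigma=\kappa z^{n-1}$.

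Let $(z^n,v)$ be any entire solution. For $\mu>0$, the function $v_\mu=v_*(\mu\,\cdot)+(n+1)\log\mu$ solves $(S_1)$ with $h=z^n$. The difference $d_\mu=v_\mu-v$ is continuous, tends to $\log\mu$ at infinity, and satisfies
\[
1\le\mu\,\partial_\mu d_\mu=1+\kappa\le n+1 .
\]
So there is $\mu_0$ with $\inf d_{\mu_0}=0$, and $\mu_0\ge1$. If $\mu_0>1$, the infimum is attained. Locally we have $|\Delta d_{\mu_0}|\le C(|d_{\mu_0}|+|\nabla d_{\mu_0}|)$, so the strong maximum principle gives $d_{\mu_0}\equiv0$. This contradicts the limit at infinity. Thus $\mu_0=1$ and $v_*\ge v$. The same argument with the supremum gives $v_*\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Structure}]
Since $\psi\in H^1$, we have $\rho\in L^1\cap L^6$. Hence $A$ is bounded, tends to $0$ at infinity, and equals $-\frac12(\nabla v)^\perp$ for some $v\in W^{2,6}_\loc$. Define $h$ and $\eta$ by \eqref{ansatz}. By Lemma \ref{reduction}, the fields are smooth, $h$ is entire, $v$ solves $(S_1)$, and $|\nabla\phi|=\rho\not\equiv0$.

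As $\nabla\phi\in L^1(\RD)$, the Sobolev inequality gives a constant $\ell\ge0$ with $\phi-\ell\in L^2$. As $\nabla\phi\in L^6$, the function $\phi$ is uniformly continuous. So $\phi\to\ell$ at infinity. By Lemma \ref{count}(ii), $\phi$ has no maximum, whence $\ell>0$. After a dilation, $\ell=1$.

Then $h=h_0e^F$, with $h_0$ a monic polynomial of degree $n\ge1$ and $F$ entire. Since $\nabla v\to0$ at infinity, $\Re F=\log\phi-\log|h_0|-v=o(|x|)$, and $F$ is constant. We add a constant to $v$ and rotate the phase of $\psi$ to obtain $F=0$. Now $(h,v)$ is an entire solution of degree $n$.

By Lemma \ref{count}, $\sigma=\eta^2$ has $n-1$ zeros, all of positive order. So $\psi$ has $m$ zeros, all of positive degree, with $2m=n-1$. As in Subsection \ref{conclusion}, we have an exponentially decaying standing wave of frequency $1$ and mass $n\pi$. Integrating \eqref{lapchi}, we get $\int\rho|\chi|^2=\int\rho^2$. Therefore, by \eqref{comm},
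\[
\ird|D\psi|^2=\ird|D_+\psi|^2+\ird\rho^2=\ird\rho|\chi|^2+\ird\rho^2=2\ird\rho^2 .
\]

For the solution of Lemma \ref{unique} with $n=2m+1$, we can take $\eta=\sqrt\kappa\,z^m$ in Lemma \ref{reduction}. This gives $\psi=\sqrt{\phi_*'}\,e^{im\theta}=\psi_m$, because $\phi_*'=\kappa\phi_*^2/y$. If $|\psi|$ is radial about a point, the zeros of $h$ coincide, as shown in Subsection \ref{conclusion}. If they coincide, say at $0$, then $v=v_*$ by Lemma \ref{unique}, and $\psi=\pm\psi_m$.
\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{identity}
Let $\psi\in X_m\cap C_c^\infty(\RD)$ have mass $M<n\pi$, and let $A=A[\psi]$. There is a smooth field $\chi$ of charge two such that $D_-\chi=2\psi^2$, $D\chi\in L^2$, and
\begin{align}
\ird\rho^2&=\ird\rho|\chi|^2+\frac14\ird|D_+\chi|^2,\label{id1}\\
\ird|D\psi|^2-2\ird\rho^2&=\ird|D_+\psi+\chi\bar\psi|^2+\frac14\ird|D_+\chi|^2.\label{id2}
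\end{align}
\end{lemma}

\begin{proof}
Let $v=-\frac1\pi\log|\cdot|*\rho$, so that $A=-\frac12(\nabla v)^\perp$ and $D_-\chi=e^{-v}\partial_-(e^v\chi)$. Let $f=e^v\psi^2$ and
\[
\chi(z)=\frac{e^{-v(z)}}\pi\ird\frac{f(w)}{\bar z-\bar w}\,dw .
\]
Then $D_-\chi=2\psi^2$. Since $f(\zeta w)=\zeta^{n-1}f(w)$, the moments $\int f(w)\bar w^{\,l}dw$ vanish for $0\le l<n-1$. At infinity, $e^{-v}=O(|z|^{M/\pi})$ and $\nabla v=O(|z|^{-1})$. Expanding the kernel in powers of $\bar w/\bar z$, we obtain
\[
|\chi|+|z||D\chi|=O(|z|^{M/\pi-n}).
\]
The exponent is negative, so $D\chi\in L^2$ and we can integrate by parts with no boundary terms. By \eqref{comm},
\[
\ird|D_\pm\chi|^2=\ird|D\chi|^2\mp2\ird\rho|\chi|^2 .
\]
Subtracting these two identities and using $|D_-\chi|^2=4\rho^2$ gives \eqref{id1}. Next,
\[
2\Re\ird\bar\chi\psi\,D_+\psi=\Re\ird\bar\chi\,D_+(\psi^2)=-\Re\ird\overline{D_-\chi}\,\psi^2=-2\ird\rho^2 .
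\]
Since $\int|D_+\psi|^2=\int|D\psi|^2-\int\rho^2$, it follows that
\[
\ird|D_+\psi+\chi\bar\psi|^2=\ird|D\psi|^2-3\ird\rho^2+\ird\rho|\chi|^2 .
\]
Together with \eqref{id1}, this is \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Choose $\psi_j\in X_m\cap C_c^\infty$ of mass less than $n\pi$ with $\psi_j\to\psi$ in $H^1$. Then $|\psi_j|^2\to\rho$ in $L^1\cap L^3$, so $A[\psi_j]\to A[\psi]$ uniformly. Thus \eqref{ineq} follows from \eqref{id2}. By \eqref{quant}, solutions of \eqref{first} give equality.

Conversely, suppose that equality holds, and let $\chi_j$ be given by Lemma \ref{identity}. Then the right hand side of \eqref{id2} tends to $0$. By \eqref{id1}, $\|\chi_j\psi_j\|_2$ is bounded. So is
\[
\|D\chi_j\|_2^2=\tfrac12\|D_+\chi_j\|_2^2+2\|\psi_j\|_4^4,
\]
and hence so is $\|\nabla|\chi_j|\|_2$. Let $B$ be a disc on which $\psi\not\equiv0$, and let $a_j$ be the mean of $|\chi_j|$ over $B$. By the Poincar\'e inequality,
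\[
a_j\|\psi_j\|_{L^2(B)}\le\|\chi_j\psi_j\|_2+\big\||\chi_j|-a_j\big\|_{L^4(B)}\|\psi_j\|_4\le C .
\]
Therefore $(\chi_j)_j$ is bounded in $L^2_\loc$, and then in $H^1_\loc$. Any weak limit $\chi$ satisfies \eqref{first} together with $\psi$.

(i) If $m=0$, the mass is at most $\pi$. By Theorem \ref{Structure}, it equals $\pi$ and $\chi$ has a single zero. So $\psi$ is $\psi_0$ up to the symmetries.

(ii) Let $(z^n-c,v)$ be given by Proposition \ref{existence}(ii). We have $\sigma(\zeta z)=\zeta^{-1}\sigma(z)$, so the order of $\sigma$ at the origin is congruent to $n-1$ modulo $n$. As $\sigma$ has $n-1$ zeros in all, $\sigma=z^{2m}e^{2s}$ with $s\in W^{1,6}_\loc$. The function $s(\zeta z)-s(z)$ is continuous, takes values in $i\pi\mathbb Z$ and vanishes at $0$. So it is zero, and $\psi^c=z^me^{s+v/2}$ belongs to $X_m$. As in Subsection \ref{conclusion}, it solves \eqref{first} and has mass $n\pi$, so it is an optimizer. For $c=0$, Lemma \ref{unique} gives $|\psi^0|=|\psi_m|$.

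Finally, let $|c|\to\infty$ and move a root $a$ of $z^n-c$ to the origin. The other roots then tend to infinity. By Lemmas \ref{decay}, \ref{limit} and \ref{unique}, $|\psi^c(\cdot+a)|^2\to|\psi_0|^2$ locally uniformly. The $n$ limits account for the whole mass $n\pi$, which gives the convergence in $L^1$.
\end{proof}

\begin{remark}
Our results concern the cubic nonlinearity at the single coupling $\lambda=4$. We do not claim that every standing wave at this coupling solves \eqref{first}, nor that the wave in Theorem \ref{Main} is determined by its data. We also leave open which of these waves persist when $\lambda$ varies, or when the cubic term is replaced by a general nonlinearity as in \cite{CDPS}.
\end{remark}

\end{document}
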